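\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{lemA}{Lemma A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pa}{\partial}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\with}{\quad\hbox{with}\quad}
\newcommand{\andf}{\quad\hbox{and}\quad}

\begin{document}

\title[Global existence for coupled Euler systems]{A short proof of global existence for the compressible Euler system with Poisson or Helmholtz coupling}
\author{Claude}
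\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc, Danchin, Ducomet and Ne\v{c}asov\'a showed that the barotropic Euler system, alone or coupled to a Poisson or Helmholtz equation, has a unique global solution of fractional Sobolev regularity if the gas is initially rarefied and expanding. We give a simpler proof of this theorem, for a range of exponents that contains theirs. Along the straight characteristics of the Burgers equation, and in logarithmic time, the system is symmetric hyperbolic with a constant damping. One contraction argument then solves it on the whole half-line. We need no fractional decay estimate for the Burgers solution, no second order commutator estimate, and no theorem on powers of functions in fractional spaces.
\end{abstract}
\maketitle

\section{Introduction}

The density $\vr\geq0$ and the velocity $u$ of a barotropic gas that moves in its own force field obey
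\begin{equation}\label{eq:E}
\left\{\begin{array}{l}
\pa_t\vr+\dv(\vr u)=0,\\[.7ex]
\pa_t(\vr u)+\dv(\vr u\otimes u)+\nabla(A\vr^\gamma)=\kappa\vr\nabla\phi,\\[.7ex]
\Delta\phi-\mu^2\phi=4\pi G\vr
\end{array}\right.\qquad\hbox{in }\ \R_+\times\R^d,
\end{equation}
where $A,G>0$, $\gamma>1$ and $\mu\geq0$. Gaseous stars correspond to $\kappa<0$, electron fluids to $\kappa>0$, and the pure Euler system to $\kappa=0$. One speaks of Poisson coupling if $\mu=0$ and of Helmholtz coupling if $\mu>0$.

For densities that vanish at infinity, local smooth solutions of the Euler-Poisson system were constructed by Makino \cite{Ma}, Gamblin \cite{Ga} and B\'ezard \cite{Be}. They may break down in finite time \cite{MP}. Serre and Grassin \cite{S,GS,Gr} discovered that for $\kappa=0$ they are global if the density is small and the initial velocity drives the particles apart. Blanc, Danchin, Ducomet and Ne\v{c}asov\'a \cite{BDDN} extended this to both couplings, with either sign, and to real Sobolev exponents $s>1+d/2$.

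The proof in \cite{BDDN} compares $u$ with a solution $v$ of the Burgers equation in Eulerian variables. It requires decay estimates for $v$ in fractional spaces, a second order expansion of the commutator of $v\cdot\nabla$ with $(-\Delta)^{s/2}$, Kateb's theorem \cite{Kateb} on the map $f\mapsto|f|^\alpha$, and a nonlinear differential inequality for each coupling. The solution is then built by truncation and compactness. The approach was pursued in \cite{DD1,DD2}, and the same four tools serve for Riesz interactions in \cite{CJL}.

\smallbreak
Our purpose is to prove the theorem of \cite{BDDN} without these tools. We rely on three observations.

First, in the variables $(\tau,y)$ given by $\tau=\log(1+t)$ and $x=y+tv_0(y)$, the term $v\cdot\nabla$ disappears. The coefficients are explicit, and all Sobolev norms are damped at the same constant rate. Expanding variables were already used by Serre \cite{S}. Together with a logarithmic time, they are the basis of the work of Had\v{z}i\'c and Jang \cite{HJ} and of Parmeshwar, Had\v{z}i\'c and Jang \cite{PHJ} on the free boundary problem.

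Second, the force is linear in the density, and the density can be estimated in $H^{s-1}$ from the continuity equation. One then has to compare $\vr$ with the sound speed only at $t=0$. Related devices are Gamblin's use of the continuity equation to control the field \cite{Ga}, and the use of two powers of the density for degenerate viscous flows \cite{XZ}.

Third, at $t=0$ the sound speed is nonnegative and has one derivative to spare. The comparison therefore reduces to an estimate of integer order, which follows from the inequality of Lions and Villani \cite{LV} for square roots.

\smallbreak
Section \ref{s:main} contains the statements. In Section \ref{s:est} we change variables and prove linear estimates, and in Section \ref{s:proof} we apply the contraction principle. The estimate of the initial density is in the appendix. We take for granted Hadamard's global inverse function theorem, the basic properties of Sobolev spaces, and the two classical results of Friedrichs and Kato-Ponce recalled in Subsection \ref{ss:lin}.

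\smallbreak
We write $\lesssim$ for an inequality up to a constant that depends only on $d$, $s$, the field $v_0$ below and the constants in \eqref{eq:E}. We set $\Lambda:=(1-\Delta)^{1/2}$ and $\|f\|_{H^\sigma}:=\|\Lambda^\sigma f\|_{L^2}$. Recall that for $f\in L^2$,
$$\|f\|_{\dot H^{-1}}=\sup\Bigl\{\int f\psi\ :\ \psi\in\cC^1_c,\ \|\nabla\psi\|_{L^2}\leq1\Bigr\}\in[0,\infty].$$

\section{Main results}\label{s:main}

Let
$$\beta:=\frac{\gamma-1}2,\qquad\alpha:=\frac1\beta\andf a:=\min(1,d\beta).$$
In terms of Makino's unknown $\rho:=\alpha\sqrt{A\gamma}\,\vr^\beta$, System \eqref{eq:E} takes the form
$$
\left\{\begin{array}{l}
(\pa_t+u\cdot\nabla)\rho+\beta\rho\dv u=0,\\[.7ex]
(\pa_t+u\cdot\nabla)u+\beta\rho\nabla\rho=\kappa\nabla\phi,\\[.7ex]
\phi=-4\pi G(\mu^2-\Delta)^{-1}\vr,
\end{array}\right.\leqno(M)
$$
the last line being dropped if $\kappa=0$. As in \cite{BDDN}, a solution of \eqref{eq:E} means a solution of $(M)$. This convention determines $u$ in the vacuum region.

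We fix $s>1+d/2$ and a reference field $v_0:\R^d\to\R^d$ such that
$$Dv_0\in L^\infty,\qquad D^2v_0\in H^{s-1}\andf\inf_{y\in\R^d}{\rm dist}\bigl({\rm Sp}\,Dv_0(y),(-\infty,0]\bigr)>0.\leqno\mathbf{(H)}$$
In the notation of \cite{BDDN}, $v_0$ belongs to $E^{s+1}$ and satisfies (H0). By Lemma \ref{l:flow} below, $X_t(y):=y+tv_0(y)$ is a diffeomorphism of $\R^d$ for all $t\geq0$. The classical solution of the Burgers equation $\pa_tv+v\cdot\nabla v=0$ with datum $v_0$ is thus given by
\begin{equation}\label{eq:v}
v(t,X_t(y))=v_0(y).
\end{equation}

\begin{thm}\label{t:main}
Let $s>1+d/2$ and $\gamma>1$, and let $v_0$ satisfy $\mathbf{(H)}$. Consider one of the following cases:
\begin{itemize}
\item Pure Euler case: $\kappa=0$ and $d\geq1$.
\item Poisson case: $\kappa\neq0$, $\mu=0$, $d\geq3$ and $\gamma\leq\frac{3d+2}{d+2}$.
\item Helmholtz case: $\kappa\neq0$, $\mu>0$, $d\geq2$ and $\gamma\leq3$.
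\end{itemize}
If $\kappa\neq0$, assume also that
\begin{equation}\label{eq:s}
s<\alpha+\tfrac32\quad\hbox{or}\quad\alpha\in\N.
\end{equation}
If $\vr_0\geq0$ and $\ep:=\|(\rho_0,u_0-v_0)\|_{H^s}$ is small enough, then \eqref{eq:E} has exactly one global solution with data $(\vr_0,u_0)$ such that
$$\bigl(\vr^{\frac{\gamma-1}2},u-v\bigr)\in\cC(\R_+;H^s).$$
\end{thm}

\begin{rem}
This contains the main theorem of \cite{BDDN} (Theorem 2.1 there). In the Poisson case that theorem assumes $d\geq3$, $\gamma<\min(\frac53,1+\frac4{d-1})$ and \eqref{eq:s}. In the Helmholtz case it assumes either the same, or $d\geq2$, $\gamma<1+\frac4{d+1}$ and \eqref{eq:s} with $\frac12$ in place of $\frac32$.
\end{rem}

The same estimates give the decay of the solution.

\begin{thm}\label{t:decay}
In the setting of Theorem \ref{t:main}, suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\kappa=0$;
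\item[(ii)] $d\geq4$, or $d=3$ and $\gamma<\frac53$;
\item[(iii)] $\mu>0$, $\gamma<2$, and either $s<\alpha+\frac12$ or $\alpha\in\N$.
\end{enumerate}
Then, for $\ep$ small enough and all $\sigma\in[0,s]$,
$$\|(\rho,u-v)(t)\|_{\dot H^\sigma}\lesssim\ep\,(1+t)^{\frac d2-\sigma-a}.$$
\end{thm}

\begin{rem}
These are the rates of the companion result \cite[Theorem 2.2]{BDDN}. They are also stated there for the Helmholtz case with $d=2$ and $2\leq\gamma<\frac73$. However, the differential inequality used in the arXiv version of \cite{BDDN} closes only if $a(\alpha-1)>1$, which for $d=2$ means $\gamma<2$. In this remaining range Theorem \ref{t:main} does give global existence and uniqueness, with the weaker bounds \eqref{eq:ball}, but we do not claim the above rates.
\end{rem}

\section{Sobolev estimates along the Burgers flow}\label{s:est}

From now on $t$ and $\tau$ are related by $1+t=e^\tau$.

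\subsection{The flow of the Burgers equation}

We factor out the expansion by setting
$$\Phi_\tau(y):=e^{-\tau}X_t(y)=e^{-\tau}y+(1-e^{-\tau})v_0(y)\andf B:=(D\Phi_\tau)^{-1}.$$

\begin{lem}\label{l:flow}
Each $\Phi_\tau$ is a $\cC^2$ diffeomorphism of $\R^d$. Uniformly in $\tau\geq0$:
\begin{enumerate}
\item[(i)] the entries of $Dv_0$, $D\Phi_\tau$ and $B$ are bounded in $W^{1,\infty}$, and multiplication by them is bounded on $H^\sigma$ for $0\leq\sigma\leq s$;
\item[(ii)] the maps $g\mapsto g\circ\Phi_\tau^{\pm1}$ are bounded on every $L^p$, and on $H^\sigma$ for $0\leq\sigma\leq s+1$.
\end{enumerate}
For $0\leq\sigma\leq s$, the maps in {\rm(ii)} are strongly continuous in $\tau$ on $H^\sigma$.
\end{lem}

\begin{proof}
Consider the matrices $\lambda\Id+(1-\lambda)Q$, with $\lambda\in[0,1]$ and $Q$ in the closure of $Dv_0(\R^d)$. They form a compact set, and they are invertible by $\mathbf{(H)}$. Hence $B$ is bounded. By Hadamard's theorem, the $\Phi_\tau$ are uniformly bi-Lipschitz diffeomorphisms. As $D^2v_0\in H^{s-1}\subset\cC_b$, the bounds in $W^{1,\infty}$ and $L^p$ follow. So do (i) and (ii) for $\sigma=0,1$, and then for $\sigma\in[0,1]$ by interpolation.

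We pass from $\sigma-1$ to $\sigma$ using that $\|g\|_{H^\sigma}$ is equivalent to $\|g\|_{L^2}+\|\nabla g\|_{H^{\sigma-1}}$. Multiplication by $D^2v_0$ is bounded on $L^2$ and on the algebra $H^{s-1}$, hence on $H^{\sigma-1}$ if $1\leq\sigma\leq s$. So (i) follows by induction from
$$\pa_j(Dv_0\,g)=Dv_0\,\pa_jg+(\pa_jDv_0)g,\qquad\pa_j(Bg)=B\pa_jg-(1-e^{-\tau})B(\pa_jDv_0)Bg,$$
and then (ii) from
$$\nabla(g\circ\Phi_\tau)=(D\Phi_\tau)^T(\nabla g)\circ\Phi_\tau,\qquad\nabla(g\circ\Phi_\tau^{-1})=(B^T\nabla g)\circ\Phi_\tau^{-1}.$$
It is enough to check strong continuity for $g\in\cC_c^\infty$. In that case $\tau\mapsto g\circ\Phi_\tau^{\pm1}$ is continuous in $L^2$ and bounded in $H^{s+1}$, hence continuous in $H^s$.
\end{proof}

\subsection{System $(M)$ in the new variables}\label{ss:new}

Our unknown is
$$U(\tau,y)=(r,w)(\tau,y):=(\rho,u-v)(t,X_t(y)),\qquad U_0:=(\rho_0,u_0-v_0).$$
By Lemma \ref{l:flow}, $U$ belongs to $\cC(\R_+;H^s)$ if and only if $(\rho,u-v)$ does. The change of variables turns $e^\tau(\pa_t+v\cdot\nabla_x)$ into $\pa_\tau$, and $e^\tau\nabla_x$ into $B^T\nabla_y$. Differentiating \eqref{eq:v} gives the identity of Grassin and Serre
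$$e^\tau Dv\circ X_t=Dv_0\,B=\Id+e^{-\tau}K\with K:=(Dv_0-\Id)B.$$
After multiplication by $e^\tau$, the first two equations of $(M)$ therefore read
$$
\begin{aligned}
\pa_\tau r+(Bw)\cdot\nabla r+\beta r\Tr(Dw\,B)+d\beta\,r+e^{-\tau}\beta(\Tr K)\,r&=0,\\
\pa_\tau w+(Bw)\cdot\nabla w+\beta rB^T\nabla r+w+e^{-\tau}Kw&=\kappa e^\tau\nabla\phi\circ X_t.
\end{aligned}
$$
The left-hand side is $\cL_UU$ where, for $\bar U=(\bar r,\bar w)$,
$$\cL_{\bar U}:=\pa_\tau+\sum_jS_j(\bar U)\pa_j+\Gamma+e^{-\tau}L.$$
Here $\Gamma:={\rm diag}(d\beta,1,\dots,1)$, $L:={\rm diag}(\beta\Tr K,K)$ and, $B_j$ being the $j$-th row of $B$,
$$S_j(\bar U):=(B\bar w)_j\,\Id+\beta\bar r\begin{pmatrix}0&B_j\\B_j^T&0\end{pmatrix}.$$
Note that $\Gamma\geq a\,\Id$, and that $S_j(\bar U)$ is symmetric and linear in $\bar U$. By Lemma \ref{l:flow}, $L$ is bounded on $L^2$ and $H^s$, and $\bar U\mapsto S_j(\bar U)$ is bounded on $L^2$, $H^s$ and $W^{1,\infty}$, uniformly in $\tau$.

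\medbreak
It remains to express the force. (If $\kappa=0$, then $F_\tau=0$ below, and everything that concerns $n$ is to be skipped.) Let
$$\cE:=\cC(\R_+;L^2)\cap L^\infty_{loc}(\R_+;H^s),$$
which is contained in $\cC(\R_+;\cC^1_b)$ by interpolation. For $U=(r,w)\in\cE$, let $Y_\tau$ be the flow of the vector field $Bw$, and define $n=n[U]$ by
\begin{equation}\label{eq:n}
n(\tau,Y_\tau)\det DY_\tau=\vr_0.
\end{equation}
The chain rule shows that $Z_t:=X_t\circ Y_\tau$ is the flow of $u$. By Liouville's formula, the first equation of $(M)$ says that $\rho(t,Z_t)(\det DZ_t)^\beta=\rho_0$. It thus implies that $\rho\geq0$ and $\vr(t,Z_t)\det DZ_t=\vr_0$, that is,
\begin{equation}\label{eq:nrho}
n[U]=(\vr\circ X_t)\det DX_t.
\end{equation}
Equivalently, $\vr(t,e^\tau z)=e^{-d\tau}n^\sharp(z)$ with $n^\sharp:=(n\det B)\circ\Phi_\tau^{-1}$. Rescaling the last equation of $(M)$, we get $\kappa e^\tau\nabla\phi\circ X_t=F_\tau n$, where
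$$F_\tau n:=-4\pi G\kappa\,e^{(2-d)\tau}\bigl(\nabla(\mu^2e^{2\tau}-\Delta)^{-1}n^\sharp\bigr)\circ\Phi_\tau.$$
In the class of Theorem \ref{t:main}, the Cauchy problem for $(M)$ is therefore equivalent to
$$\cL_UU=(0,F_\tau n[U]),\qquad U(0)=U_0,\qquad U\in\cC(\R_+;H^s).\leqno(S)$$

Set $q:=2d/(d+2)$ in the Poisson case and $q:=2$ in the Helmholtz case. The next lemma lets us treat the two couplings together.

\begin{lem}\label{l:force}
If $\mu=0$ and $d\geq3$, or if $\mu>0$ and $d\geq2$, then
\begin{gather}
\|F_\tau n\|_{L^2}\lesssim e^{-\tau}\|n\|_{L^q},\qquad\|F_\tau n\|_{H^s}\lesssim e^{(2-d)\tau}\|n\|_{H^{s-1}\cap L^q},\label{eq:F}\\
\|F_\tau n\|_{L^2}\lesssim\|n\|_{\dot H^{-1}}.\label{eq:Fweak}
\end{gather}
If $\mu>0$, then also $\|F_\tau n\|_{H^s}\lesssim e^{(1-d)\tau}\|n\|_{H^s}$.
\end{lem}

\begin{proof}
The map $n\mapsto n^\sharp$ is uniformly bounded on $L^q$, $H^{s-1}$ and $H^s$ by Lemma \ref{l:flow}, and on $\dot H^{-1}$ because $\int n^\sharp\psi=\int n\,(\psi\circ\Phi_\tau)$. Composition with $\Phi_\tau$ is uniformly bounded on $L^2$ and $H^s$. What is left is a Fourier multiplier of modulus
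$$\frac{e^{(2-d)\tau}|\xi|}{\mu^2e^{2\tau}+|\xi|^2}\cdotp$$
This is at most $e^{(2-d)\tau}/|\xi|$, which gives \eqref{eq:Fweak} and the required bound for the gradient in $H^{s-1}$. If $\mu=0$, the embedding $L^q\subset\dot H^{-1}$ gives $\|F_\tau n\|_{L^2}\lesssim e^{(2-d)\tau}\|n\|_{L^q}$. If $\mu>0$, the modulus is at most $e^{(1-d)\tau}/(2\mu)$. All the claims follow.
\end{proof}

\subsection{Sobolev estimates for the linearized system}\label{ss:lin}

We use two classical results.

\smallbreak
\emph{Friedrichs' theorem} (\cite{Fr}, see also \cite{K70}). Let $S_j\in\cC([0,T];\cC^1_b)$ be symmetric matrices, $V_0\in L^2$ and $g\in L^1(0,T;L^2)$. The system $\pa_\tau V+\sum_jS_j\pa_jV=g$ has a unique solution $V\in\cC([0,T];L^2)$ with $V(0)=V_0$, and
\begin{equation}\label{eq:Fr}
\frac d{d\tau}\|V\|_{L^2}^2=\int\Bigl(\sum_j(\pa_jS_j)V+2g\Bigr)\cdot V\,dy.
\end{equation}
By Picard iteration, $g$ may be replaced with $g-R(\tau)V$, for any bounded and weakly continuous family $R(\tau)$ of operators on $L^2$.

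\smallbreak
\emph{The Kato-Ponce inequality} (\cite{KP}, and \cite[\S3.6]{T} for general operators of order $s$). For $P=\Lambda^s$ and for $P=\Lambda^{s-1}\pa_j$,
\begin{equation}\label{eq:KP}
\|[P,f]g\|_{L^2}\lesssim\|f\|_{W^{1,\infty}}\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_{L^\infty}.
\end{equation}

\begin{prop}\label{p:lin}
Let $\bar U\in\cE$ and $0<T\leq\infty$ satisfy $\int_0^T\|\bar U\|_{W^{1,\infty}}\,d\tau\leq M$. The following holds on $[0,T)$, with constants that may depend on $M$ but not on $T$.
\begin{enumerate}
\item[(i)] For $U_0\in L^2$ and $f\in L^1_{loc}(L^2)$, the problem $\cL_{\bar U}U=f$, $U(0)=U_0$ has a unique solution in $\cC(L^2)$, and
\begin{equation}\label{eq:L2}
e^{a\tau}\|U(\tau)\|_{L^2}\lesssim\|U_0\|_{L^2}+\int_0^\tau e^{a\tau'}\|f\|_{L^2}\,d\tau'.
\end{equation}
If $U_0\in H^s$ and $f\in L^1_{loc}(H^s)$, then $U\in\cC(H^s)$ and
\begin{equation}\label{eq:Hs}
e^{a\tau}\|U(\tau)\|_{H^s}\lesssim\|U_0\|_{H^s}+\int_0^\tau e^{a\tau'}\bigl(\|f\|_{H^s}+\|\bar U\|_{H^s}\|\nabla U\|_{L^\infty}\bigr)d\tau'.
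\end{equation}
\item[(ii)] If $\vr_0\in H^{s-1}\cap L^q$, then $n:=n[\bar U]$ belongs to $\cC(H^{s-1})$, and
\begin{equation}\label{eq:nHs}
\begin{aligned}
\|n(\tau)\|_{L^q\cap L^\infty}&\lesssim\|\vr_0\|_{L^q\cap L^\infty},\\
\|n(\tau)\|_{H^{s-1}}&\lesssim\|\vr_0\|_{H^{s-1}}\Bigl(1+\int_0^\tau\|\bar U\|_{H^s}\,d\tau'\Bigr).
\end{aligned}
\end{equation}
Moreover, for any $\bar U'\in\cE$ and $n':=n[\bar U']$,
\begin{equation}\label{eq:dn}
\|(n-n')(\tau)\|_{\dot H^{-1}}\lesssim\int_0^\tau\|n'\|_{L^\infty}\|\bar U-\bar U'\|_{L^2}\,d\tau'.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) The function $h:=e^{-\tau}+\|\bar U\|_{W^{1,\infty}}$ has integral at most $1+M$. Friedrichs' theorem provides $U$, and \eqref{eq:Fr} with $\Gamma\geq a\,\Id$ yields
$$\frac d{d\tau}\|U\|_{L^2}+a\|U\|_{L^2}\lesssim h\|U\|_{L^2}+\|f\|_{L^2}.$$
Gronwall's lemma gives \eqref{eq:L2}. Next, following Kato \cite{K70}, we write the system for $V:=\Lambda^sU$:
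$$\pa_\tau V+\sum_jS_j(\bar U)\pa_jV+\Gamma V=\Lambda^sf-\sum_j[\Lambda^s,S_j(\bar U)]\pa_jU-e^{-\tau}\Lambda^s(LU).$$
By \eqref{eq:KP}, the last two terms have $L^2$ norm $\lesssim h\|U\|_{H^s}+\|\bar U\|_{H^s}\|\nabla U\|_{L^\infty}$. In particular, on bounded time intervals they have the form $-R(\tau)V$ allowed above. So this system has a solution $V\in\cC(L^2)$, and $U=\Lambda^{-s}V$ by uniqueness. The same energy argument now gives \eqref{eq:Hs}.

\smallbreak
(ii) Let $b:=B\bar w$. Its flow $Y_\tau$ is bi-Lipschitz with constant $e^{CM}$, so the first line of \eqref{eq:nHs} follows from \eqref{eq:n}. For $V:=\Lambda^{s-1}m$, the equation $\pa_\tau m+\dv(mb)=0$ reads
$$\pa_\tau V+b\cdot\nabla V=-\sum_j[\Lambda^{s-1}\pa_j,b_j]m.$$
As in (i), it has a solution $m\in\cC(H^{s-1})$ with $m(0)=\vr_0$, and
\begin{equation}\label{eq:m}
\frac d{d\tau}\|m\|_{H^{s-1}}\lesssim h\|m\|_{H^{s-1}}+\|\bar U\|_{H^s}\|m\|_{L^\infty}.
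\end{equation}
Fix $\tau$ and $\psi\in\cC^1_c$. The function $\psi_{\tau'}:=\psi\circ Y_\tau\circ Y_{\tau'}^{-1}$ is annihilated by $\pa_{\tau'}+b\cdot\nabla$. Using it as a test function gives $\int m(\tau)\psi=\int\vr_0\,(\psi\circ Y_\tau)$, that is, $m=n$. The second line of \eqref{eq:nHs} now follows from the first one, \eqref{eq:m} and $H^{s-1}\subset L^\infty$.

Finally, with $b':=B\bar w'$, we have $\pa_\tau(n-n')+\dv\bigl((n-n')b+n'(b-b')\bigr)=0$. The same test function gives
$$\int(n-n')(\tau)\,\psi\,dy=\int_0^\tau\!\!\int n'\,(b-b')\cdot\nabla\psi_{\tau'}\,dy\,d\tau'.$$
Since $\|\nabla\psi_{\tau'}\|_{L^2}\lesssim\|\nabla\psi\|_{L^2}$, this proves \eqref{eq:dn}.
\end{proof}

\section{Proving Theorems \ref{t:main} and \ref{t:decay}}\label{s:proof}

We solve $(S)$ by Kato's scheme \cite{K75} of boundedness in a high norm and contraction in a low norm, applied directly on $\R_+$. As is common for nonlinear wave equations, the high norm is allowed to grow slowly. This makes room for the Helmholtz case with $d=2$, where the $H^s$ bound in \eqref{eq:F} does not decay.

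\subsection{Existence}

Assume that $\ep=\|U_0\|_{H^s}\leq1$. If $\kappa\neq0$, the conditions on $\gamma$ ensure that $\alpha\geq1$ and $\alpha q\geq2$. Lemma A of the appendix and the embedding $H^s\subset L^{\alpha q}$ then give
\begin{equation}\label{eq:data}
\|\vr_0\|_{H^{s-1}\cap L^q}\lesssim\|\rho_0\|_{H^s}^\alpha\leq\ep.
\end{equation}
The upper bounds on $\gamma$ and $s$ play no other role in the proof of Theorem \ref{t:main}.

\subsubsection*{Step 1: The fixed point map}
Fix $\theta\in(0,1)$ with $(1-\theta)s>1+d/2$. Let $\eta:=a\theta/4$ and
$$N_T(U):=\sup_{0\leq\tau<T}\Bigl(e^{a\tau/2}\|U(\tau)\|_{L^2}+e^{-\eta\tau}\|U(\tau)\|_{H^s}\Bigr).$$
By Sobolev embedding and interpolation,
\begin{equation}\label{eq:lip}
\|U(\tau)\|_{W^{1,\infty}}\lesssim\|U(\tau)\|_{L^2}^\theta\|U(\tau)\|_{H^s}^{1-\theta}\leq e^{-\eta\tau}N_T(U)\quad\hbox{for }\ \tau<T.
\end{equation}
For $\delta\in(0,1]$, let $\cB:=\{\bar U\in\cE:N_\infty(\bar U)\leq\delta\}$. By Fatou's lemma, $\cB$ is complete for the distance
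$$\sup_{\tau\geq0}e^{-\tau}\|(\bar U-\bar U')(\tau)\|_{L^2}.$$
In view of \eqref{eq:lip}, Proposition \ref{p:lin} applies to every $\bar U\in\cB$, with $T=\infty$ and $M$ independent of $\delta$. We define $U=\Psi(\bar U)$ by
$$\cL_{\bar U}U=(0,F_\tau n[\bar U]),\qquad U(0)=U_0.$$

\subsubsection*{Step 2: Stability of the ball}
Let $\bar U\in\cB$ and $n:=n[\bar U]$. From \eqref{eq:nHs} and \eqref{eq:data} we get $\|n\|_{L^q\cap L^\infty}\lesssim\ep$ and $\|n\|_{H^{s-1}}\lesssim\ep e^{\eta\tau}$. Hence, by \eqref{eq:F},
\begin{equation}\label{eq:Fball}
\|F_\tau n\|_{L^2}\lesssim\ep e^{-\tau}\andf\|F_\tau n\|_{H^s}\lesssim\ep e^{(2-d+\eta)\tau}\leq\ep e^{\eta\tau}.
\end{equation}
The force is also weakly continuous in time, so $U=\Psi(\bar U)$ is well defined and belongs to $\cC(\R_+;H^s)$. For $\tau<T<\infty$, \eqref{eq:lip} gives $\|\bar U\|_{H^s}\|\nabla U\|_{L^\infty}\lesssim\delta N_T(U)$. Since $0<a\leq1$, \eqref{eq:L2} and \eqref{eq:Hs} yield
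$$\|U(\tau)\|_{L^2}\lesssim\ep(1+\tau)e^{-a\tau}\andf\|U(\tau)\|_{H^s}\lesssim\ep e^{\eta\tau}+\delta N_T(U).$$
Thus $N_T(U)\leq C_0(\ep+\delta N_T(U))$, where $C_0\geq1$ is independent of $T$, $\delta$ and $\ep$. We choose $\delta:=1/(2C_0)$. As $N_T(U)$ is finite and $T$ is arbitrary, we obtain
\begin{equation}\label{eq:ball}
N_\infty(U)\leq2C_0\ep.
\end{equation}
So $\Psi$ maps $\cB$ into itself if $2C_0\ep\leq\delta$.

\subsubsection*{Step 3: Contraction}
Let $U=\Psi(\bar U)$ and $U'=\Psi(\bar U')$, with densities $n:=n[\bar U]$ and $n':=n[\bar U']$. Then
$$\cL_{\bar U}(U-U')=(0,F_\tau(n-n'))-\sum_jS_j(\bar U-\bar U')\pa_jU'.$$
By Step 2, $\|n'\|_{L^\infty}+\|\nabla U'\|_{L^\infty}\lesssim\ep$. Hence \eqref{eq:L2}, \eqref{eq:Fweak} and \eqref{eq:dn} give
\begin{equation}\label{eq:contr}
\|(U-U')(\tau)\|_{L^2}\leq C_1\ep\int_0^\tau\Bigl(\|(\bar U-\bar U')(\tau')\|_{L^2}+\int_0^{\tau'}\|\bar U-\bar U'\|_{L^2}\,d\tau''\Bigr)d\tau'.
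\end{equation}
The Lipschitz constant of $\Psi$ on $\cB$ is therefore at most $2C_1\ep$, and $\Psi$ has a fixed point if $\ep$ is small. This fixed point lies in the range of $\Psi$, hence in $\cC(\R_+;H^s)$, and it solves $(S)$.

\subsection{Uniqueness}

Let $U'$ be the solution just constructed, and let $U$ be any solution of $(S)$. Step 3 used the size of $\bar U$ only through the constant $M$. On each bounded time interval, \eqref{eq:contr} therefore holds with $\bar U=U$, $\bar U'=U'$ and a constant that depends on $U$. Gronwall's lemma gives $U=U'$. By Subsection \ref{ss:new}, Theorem \ref{t:main} is proved. \qed

\subsection{Decay}

We have $(\rho,u-v)(t,e^\tau z)=U(\tau,\Phi_\tau^{-1}(z))$. By scaling and Lemma \ref{l:flow},
$$\|(\rho,u-v)(t)\|_{\dot H^\sigma}\lesssim(1+t)^{\frac d2-\sigma}\|U(\tau)\|_{H^s}\quad\hbox{for }\ 0\leq\sigma\leq s.$$
So we have to show that $W(\tau):=e^{a\tau}\|U(\tau)\|_{H^s}\lesssim\ep$. As $\|\nabla U\|_{L^\infty}$ is integrable, \eqref{eq:Hs} with $\bar U=U$ and Gronwall's lemma give
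\begin{equation}\label{eq:W}
W(\tau)\lesssim\ep+\int_0^\tau e^{a\tau'}\|F_{\tau'}n\|_{H^s}\,d\tau'.
\end{equation}
This settles case (i), and we may assume that $\kappa\neq0$.

In case (ii) we have $d\geq3$ and $a<d-2$. Since $\eta<1$, \eqref{eq:Fball} and \eqref{eq:W} show that $\int_0^\infty\|U\|_{H^s}\,d\tau\lesssim\ep$. Then \eqref{eq:nHs} and \eqref{eq:F} give $\|F_\tau n\|_{H^s}\lesssim\ep e^{(2-d)\tau}$, and \eqref{eq:W} yields $W\lesssim\ep$.

In case (iii), Lemma A applies with the exponent $\alpha-1>1$. As $\nabla r^\alpha=\alpha r^{\alpha-1}\nabla r$ and $H^{s-1}$ is an algebra, we get $\|r^\alpha\|_{H^s}\lesssim\|r\|_{H^s}^\alpha$. By \eqref{eq:nrho} and Lemma \ref{l:flow}, $\|n\|_{H^s}\lesssim e^{d\tau}\|U\|_{H^s}^\alpha$. The last bound of Lemma \ref{l:force} then turns \eqref{eq:W} into
$$W(\tau)\lesssim\ep+\int_0^\tau e^{(1-a(\alpha-1))\tau'}W^\alpha\,d\tau'\lesssim\ep+\sup_{[0,\tau]}W^\alpha,$$
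because $a(\alpha-1)=\min(\alpha-1,d(1-\beta))>1$. Since $W$ is continuous and $W(0)=\ep$, it follows that $W\lesssim\ep$ when $\ep$ is small. This proves Theorem \ref{t:decay}. \qed

\section*{Appendix}

Here is the estimate for powers that was used in \eqref{eq:data}. The bound on $g^{-1/2}\nabla g$ in its proof is the inequality of Lions and Villani \cite{LV}, which we derive by an integration by parts.

\begin{lemA}
Let $d\geq2$, $s>1+d/2$ and $\nu\geq1$. Assume that $s<\nu+\frac32$ or $\nu\in\N$. Then every nonnegative $f\in H^s$ satisfies
$$\|f^\nu\|_{H^{s-1}}\leq C_{d,s,\nu}\|f\|_{H^s}^\nu.$$
\end{lemA}

\begin{proof}
If $\nu\in\N$, this holds because $H^{s-1}$ is an algebra. Otherwise, let $k\geq2$ be the integer such that $s-1\leq k<s$. Then $k\leq2\nu$: this is clear if $k=2$, and $2\nu>2k-3\geq k$ if $k\geq3$. We shall bound $f^\nu$ in $H^k$.

Truncation and mollification preserve the sign, so we may assume that $f\in\cC_c^\infty$, and by homogeneity that $\|f\|_{H^s}=1$. Then $\|f^\nu\|_{L^2}\leq\|f\|_{L^\infty}^{\nu-1}\|f\|_{L^2}\leq C$, and the Gagliardo-Nirenberg inequality \cite{Ni} gives
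$$\|D^jf\|_{L^{2k/j}}\leq C\|f\|_{L^\infty}^{1-j/k}\|D^kf\|_{L^2}^{j/k}\leq C\quad\hbox{for }\ 1\leq j\leq k.$$
Let $g:=f+\lambda$ with $0<\lambda\leq1$, and $h_i:=(\pa_if)^2/g$. We have
$$\int h_i^k=\frac1{1-k}\int(\pa_if)^{2k-1}\pa_i(g^{1-k})=\frac{2k-1}{k-1}\int h_i^{k-1}\pa_i^2f\leq3\|h_i\|_{L^k}^{k-1}\|\pa_i^2f\|_{L^k}.$$
Hence $\|g^{-1/2}\nabla f\|_{L^{2k}}\leq C$, uniformly in $\lambda$.

A derivative of order $k$ of $g^\nu$ is a linear combination of terms
$$g^{\nu-\ell}\,D^{j_1}f\cdots D^{j_\ell}f\with j_i\geq1\andf j_1+\dots+j_\ell=k.$$
If exactly $m$ of the $j_i$ are equal to $1$, then $k\geq2\ell-m$. Attach a factor $g^{-1/2}$ to each of these $m$ first derivatives. The remaining power of $g$ has exponent $\nu-\ell+m/2\geq\nu-k/2\geq0$, so it is bounded. The $i$-th of the other factors is bounded in $L^{2k/j_i}$, and H\"older's inequality gives $\|D^k(g^\nu)\|_{L^2}\leq C$. We conclude by letting $\lambda$ tend to $0$.
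\end{proof}

\end{document}
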